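\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal{E}}}
\newcommand{\cH}{{\cal{H}}}
\newcommand{\cN}{{\cal{N}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\dg}{^{\dagger}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{{\bf Partial fidelities under bistochastic quantum operations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Uhlmann's partial fidelities $F_k$ are known to be monotone under
unistochastic quantum operations. Their behaviour under arbitrary
bistochastic operations is determined. Such an operation increases
$1-F_k$ at most by the factor $(1+\sqrt2)/2$, and this is the best
dimension-independent constant. The result follows from a lower bound
on the output $k$-fidelity that is optimal for all values of the input
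fidelities $F_0$ and $F_k$. Exact monotonicity is extended to
factorizable operations. In dimension $d$, it holds for all
bistochastic operations if and only if $k=0$ or $k=d-1$. Consequences
for POVM measurements are derived.
\end{abstract}

\section{Introduction}

The fidelity \cite{uhlmann76,jozsa94} owes much of its role in quantum
information to the fact that no channel can decrease it \cite{barnum}.
It is the sum of the singular values of $\sqrt\rho\sqrt\omega$. By
omitting the $k$ largest of them, Uhlmann \cite{uhlmann00} obtained
finer invariants of a pair of states, the partial fidelities $F_k$, and
proved their joint concavity. Alberti \cite{alberti} carried these
quantities over to von Neumann algebras.

Their behaviour under noise was examined by Rastegin \cite{rast09}. He
proved that no $F_k$ decreases under a unistochastic operation, that is,
under unitary coupling to a maximally mixed finite environment. He also
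showed that amplitude damping violates this property. Related
inequalities for anti-norms under the partial trace are given in
Ref.~\cite{rast12}.

This leaves the case of general bistochastic operations, which are only
required to preserve the maximally mixed state. For $d\geq3$ some of
them are not limits of mixtures of unistochastic ones \cite{hm11}, so
concavity and continuity do not decide the matter. To our knowledge,
this case has remained open.

The aim of the present paper is to settle it. The main result, Theorem 5,
implies that every bistochastic operation $\cE$ obeys
\begin{equation}
1-F_k(\cE(\rho),\cE(\omega))\leq\frac{1+\sqrt2}{2}\,
\bigl(1-F_k(\rho,\omega)\bigr)\ . \label{const}
\end{equation}
The constant cannot be lowered. It can be replaced by one for
factorizable operations, a class strictly larger than the one covered by
Ref.~\cite{rast09}. For each dimension we also find which partial
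fidelities are monotone under all bistochastic operations. Along the way,
a statement of Ref.~\cite{rast09} on measurements is corrected.

\section{Definitions and background}

This section fixes the notation and collects the tools. The space $\cH$
has finite dimension $d$. Singular values $s_j(T)$ are listed in
decreasing order and are continued by zeros. The operator, trace and
Hilbert--Schmidt norms are written as $\|T\|$, $\|T\|_1$ and $\|T\|_2$.

{\bf Definition 1} \cite{uhlmann00}. {\it For positive operators $A$ and
$B$, the $k$-th partial fidelity is}
\begin{equation}
F_k(A,B):=\sum\nolimits_{j>k}s_j(\sqrt{A}\sqrt{B})\ .
\end{equation}

We call the list of numbers $s_j(\sqrt A\sqrt B)$ the {\it fidelity
spectrum} of the pair. Their squares are the eigenvalues of $AB$. Hence,
for rectangular matrices $V,W$ and for invertible Hermitian $D$,
\begin{align}
F_k(VV\dg,WW\dg)&=\sum\nolimits_{j>k}s_j(V\dg W)\ , \label{fact}\\
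F_k(DAD,D^{-1}BD^{-1})&=F_k(A,B)\ . \label{inv}
\end{align}
Further, $F_k$ is continuous, it is homogeneous of degree $1/2$ in each
argument, and it does not decrease when $A$ or $B$ grows in the operator
order \cite{uhlmann00}.

A {\it channel} is a map $\cE(Z)=\sum_{a=1}^N K_aZK_a\dg$ with
$\sum_aK_a\dg K_a=\one$. It is {\it subunital} if $\cE(\one)\leq\one$;
here the output space may be larger than $\cH$. It is {\it bistochastic}
if the output space is $\cH$ and $\cE(\one)=\one$.

{\bf Definition 2} \cite{ad06,hm11}. {\it A channel on $\cH$ is
factorizable if
\begin{equation}
\cE(Z)=({\rm id}\otimes\tau)\bigl(U(Z\otimes\one)U\dg\bigr)\ ,
\label{facdef}
\end{equation}
where $\tau$ is a faithful normal tracial state on a von Neumann algebra
$\cN$, and $U$ is a unitary $d\times d$ matrix with entries in $\cN$.}

Such channels are bistochastic. The unistochastic ones are those for
which $\cN$ can be taken to be a full matrix algebra. For matrices over
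$\cN$, the norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are defined by the
trace $\Tr:=\tr\otimes\,\tau$, and the rank is the trace of the support
projector. The familiar rules remain valid \cite{fack}. The rank is
subadditive, the rank of a product does not exceed that of a factor, a
single column has rank at most one, and the H\"older inequalities hold.
We need the following form of a standard fact on low-rank approximation.

{\bf Lemma 3.} {\it Let $T$ be an operator on $\cH$, and let
$T\otimes\one=Y+Z$ for matrices $Y,Z$ over $\cN$ with $\rank Y\leq k$.
Then $\sum_{j>k}s_j(T)\leq\|Z\|_1$.}

{\bf Proof.} Let $P$ be the support projector of $Y$, so that $Y=YP$ and
$\Tr P\leq k$. Write $T=U|T|$ with unitary $U$. Then
$(|T|\otimes\one)(\one-P)=(U\dg\otimes\one)Z(\one-P)$. Taking the trace,
we get $\sum_j(1-p_j)s_j(T)\leq\|Z\|_1$, where $p_j$ are the diagonal
entries of $({\rm id}\otimes\tau)(P)$ in an eigenbasis of $|T|$. Since
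$0\leq p_j\leq1$ and $\sum_jp_j\leq k$, the left-hand side is at least
$\sum_{j>k}s_j(T)$. $\blacksquare$

\section{Optimal bound for bistochastic quantum operations}

In this section we obtain the main inequality and show that it is
optimal. The proof in Ref.~\cite{rast09} uses a maximally mixed
environment, which a general bistochastic channel does not have. We use
the condition $\cE(\one)\leq\one$ directly, as follows.

{\bf Lemma 4.} {\it Let $\cE$ be a subunital channel. Suppose that
operators $V,W$ on $\cH$ satisfy $VV\dg\leq\rho$, $WW\dg\leq\omega$ and
$\|V+W\|^2\leq4t$. Then}
\begin{equation}
F_k(\cE(\rho),\cE(\omega))\geq{\rm Re}\,\tr(V\dg W)-kt\ . \label{key}
\end{equation}

{\bf Proof.} Form the block rows $V'=(K_1V,\ldots,K_NV)$ and
$W'=(K_1W,\ldots,K_NW)$, and put $R=(V')\dg W'$. Then
$\tr R=\tr(V\dg W)$. We have $V'(V')\dg\leq\cE(\rho)$ and
$W'(W')\dg\leq\cE(\omega)$. By Eq.~(\ref{fact}), the left-hand side of
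Eq.~(\ref{key}) is thus at least $\sum_{j>k}s_j(R)$. Subunitality gives
\[
(V'+W')(V'+W')\dg=\cE\bigl((V+W)(V+W)\dg\bigr)\leq4t\,\one\ ,
\]
and therefore
\[
\frac{R+R\dg}{2}=\frac14(V'+W')\dg(V'+W')-\frac14(V'-W')\dg(V'-W')
\leq t\,\one\ .
\]
Let $\lambda_1\geq\lambda_2\geq\cdots$ be the eigenvalues of
$(R+R\dg)/2$. The Fan--Hoffman inequality states that
$s_j(R)\geq\lambda_j$ (Proposition III.5.1 in Ref.~\cite{bhatia}). As
$\lambda_j\leq t$, we obtain
$\sum_{j>k}s_j(R)\geq\sum_{j>k}\lambda_j\geq{\rm Re}\,\tr R-kt$.
$\blacksquare$

For $0\leq a\leq f\leq1$, let us introduce the function
\begin{equation}
\Gamma(f,a):=\frac12\Bigl(f+a-\sqrt{(f-a)(2-f-a)}\Bigr)\ .
\end{equation}
In terms of $x=1-f$ and $y=1-a$, it reads
\begin{equation}
1-\Gamma(f,a)=\frac12\Bigl(y+x+\sqrt{y^2-x^2}\Bigr)\ . \label{gam}
\end{equation}

{\bf Theorem 5.} {\it Let $\cE$ be a subunital channel, for instance a
bistochastic one. For all density operators $\rho,\omega$ and all
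$k=0,\ldots,d-1$,
\begin{equation}
F_k(\cE(\rho),\cE(\omega))\geq
\Gamma\bigl(F_0(\rho,\omega),F_k(\rho,\omega)\bigr)\ . \label{main}
\end{equation}
In particular, the inequality (\ref{const}) holds.}

{\bf Proof.} Put $f=F_0(\rho,\omega)$, $a=F_k(\rho,\omega)$ and
$s_j=s_j(\sqrt\rho\sqrt\omega)$. For $k=0$ the claim is the monotonicity
of fidelity \cite{barnum}. If $a=0$, then $\Gamma(f,a)\leq0$. So we may
assume that $k\geq1$ and $\sigma:=s_k>0$. Note that $f-a\geq k\sigma$.

By the singular value decomposition, there are $V_0,W_0$ with
$V_0V_0\dg=\rho$, $W_0W_0\dg=\omega$ and $V_0\dg W_0={\rm diag}(s_j)$.
They satisfy $\|V_0-W_0\|_2^2=2(1-f)$. For each $j\leq k$, multiply the
$j$-th columns of both by $\sqrt{\sigma/s_j}\leq1$, and call the results
$V_1,W_1$. The positive operators
\[
\Lambda:=V_1\dg W_1\ ,\qquad \Delta:=\frac14(V_1-W_1)\dg(V_1-W_1)
\]
then obey
\begin{equation}
\Lambda\leq\sigma\one\ ,\qquad \tr\Lambda=a+k\sigma\ ,\qquad
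\tr\Delta\leq\frac{1-f}{2}\ . \label{three}
\end{equation}
Moreover,
\begin{equation}
\frac14(V_1+W_1)\dg(V_1+W_1)=\Lambda+\Delta\leq\sigma\one+\Delta\ .
\label{mid}
\end{equation}

For a parameter $\gamma\in(0,1]$, we set
\[
t=\frac{\sigma(1+\gamma)^2}{4\gamma}\ ,\qquad
h(u)=\min\Bigl\{1,\frac{t}{\sigma+u}\Bigr\}\ ,\qquad J=h(\Delta)\ .
\]
Since $0\leq J\leq\one$ and $(\sigma+u)h(u)\leq t$, Eq.~(\ref{mid})
shows that $V=V_1J^{1/2}$ and $W=W_1J^{1/2}$ meet the conditions of
Lemma 4. For $u\geq0$, the arithmetic--geometric mean inequality gives
\[
\gamma(\sigma+u)+\frac{\sigma t}{\sigma+u}\geq2\sqrt{\gamma\sigma t}
=\sigma(1+\gamma)\ .
\]
It follows that $\sigma(1-h(u))\leq\gamma u$, and so
$\sigma(\one-J)\leq\gamma\Delta$. By Eq.~(\ref{three}),
\[
\tr(V\dg W)=\tr(\Lambda J)\geq\tr\Lambda-\sigma\tr(\one-J)
\geq a+k\sigma-\frac{\gamma(1-f)}{2}\ .
\]
We also have
$k(t-\sigma)=k\sigma(1-\gamma)^2/(4\gamma)\leq(f-a)(1-\gamma)^2/(4\gamma)$.
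Thus, Lemma 4 yields
\begin{align}
F_k(\cE(\rho),\cE(\omega))
&\geq a-\frac{(f-a)(1-\gamma)^2}{4\gamma}-\frac{\gamma(1-f)}{2}
\label{lin}\\
&=\frac{f+a}{2}-\frac{f-a}{4\gamma}-\frac{\gamma(2-f-a)}{4}\ .\nonumber
\end{align}
The value $\gamma=\sqrt{(f-a)/(2-f-a)}$ lies in $(0,1]$ and gives
Eq.~(\ref{main}). Finally, Eq.~(\ref{const}) follows from
Eq.~(\ref{gam}) and $x+\sqrt{y^2-x^2}\leq\sqrt2\,y$. $\blacksquare$

Two additive estimates are immediate. Using Eq.~(\ref{lin}) with
$\gamma=1$ for the first and Eq.~(\ref{const}) for the second, we get
\begin{equation}
F_k(\rho,\omega)-F_k(\cE(\rho),\cE(\omega))\leq
\min\Bigl\{\frac{1-F_0(\rho,\omega)}{2}\,,\ 3-2\sqrt2\Bigr\}\ .
\label{add}
\end{equation}

Theorem 5 remains true for trace-preserving subunital maps that are
merely positive. Indeed, a matrix polynomial of degree at most two that
is positive semidefinite for all real $\lambda$ can be written as
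$(\lambda V'+W')(\lambda V'+W')\dg$ (Chapter 6 of Ref.~\cite{rr}). Apply
this to $\cE((\lambda V+W)(\lambda V+W)\dg)$. Comparison of coefficients
gives $V'(V')\dg=\cE(VV\dg)$, $W'(W')\dg=\cE(WW\dg)$ and
${\rm Re}\,\tr R={\rm Re}\,\tr(V\dg W)$. The value $\lambda=1$ gives the
bound on $V'+W'$. Nothing else was used in Lemma 4.

We now show that no better bound can be stated in terms of $F_0$ and
$F_k$ alone.

{\bf Theorem 6.} {\it Let $0<a<f<1$. With suitable $d$, $k$, states
$\rho,\omega$ and a bistochastic channel $\cE$, the three numbers
\[
F_0(\rho,\omega)\ ,\qquad F_k(\rho,\omega)\ ,\qquad
F_k(\cE(\rho),\cE(\omega))
\]
can be made arbitrarily close to $f$, $a$ and $\max\{0,\Gamma(f,a)\}$.
The constants $(1+\sqrt2)/2$ in Eq.~(\ref{const}) and $3-2\sqrt2$ in
Eq.~(\ref{add}) are the best possible.}

{\bf Proof.} We use the well-known measurement for unambiguous
discrimination of two pure states \cite{ivanovic}. For rational
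$c\in(0,1)$, take the qubit vectors
\[
\ket{\psi_\pm}=\frac{\sqrt{1+c}\,\ket0\pm\sqrt{1-c}\,\ket1}{\sqrt2}\ ,
\qquad
\ket{\chi_\pm}=\frac{\sqrt{1-c}\,\ket0\mp\sqrt{1+c}\,\ket1}{\sqrt2}\ .
\]
Then $\langle\psi_+|\psi_-\rangle=c$ and
$\langle\chi_\pm|\psi_\pm\rangle=0$. On
$\cH=({\mathbb C}^2\otimes{\mathbb C}^n)\oplus{\mathbb C}^{n'}$, the four
operators
\begin{equation}
M_\pm=\frac{\kb{\chi_\pm}{\chi_\pm}\otimes\one}{1+c}\oplus0\ ,\quad
M_0=\frac{2c\,\kb00\otimes\one}{1+c}\oplus0\ ,\quad
M_*=0\oplus\one \label{povm}
\end{equation}
sum to the identity. Choose $n$ so that their traces are integers, and
put $k=\tr M_0=2cn/(1+c)<n$. Let $P_i$ be mutually orthogonal projectors
with $\tr P_i=\tr M_i$. The channel
$\cE(Z)=\sum_i\tr(M_iZ)\,P_i/\tr P_i$ is bistochastic.

For $z\in[0,1)$, let $\rho$ and $\omega$ be the two states
\[
\Bigl(\frac{1-z}{n}\,\kb{\psi_\pm}{\psi_\pm}\otimes\one\Bigr)
\oplus\frac{z}{n'}\,\one\ ,
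\]
where $n'$ is so large that $z/n'\leq(1-z)c/n$. Apart from zeros, their
fidelity spectrum consists of $n$ values $(1-z)c/n$ and $n'$ values
$z/n'$. Hence
\begin{equation}
1-F_0(\rho,\omega)=(1-z)(1-c)\ ,\qquad
1-F_k(\rho,\omega)=(1-z)\frac{1+c^2}{1+c}\ . \label{exin}
\end{equation}
The outputs commute, and $\tr(M_+\rho)=\tr(M_-\omega)=0$. Apart from
zeros, their fidelity spectrum consists of $k$ values $(1-z)c/k$ and $n'$
values $z/n'$. So $F_k(\cE(\rho),\cE(\omega))=z$. If we insert
Eq.~(\ref{exin}) into Eq.~(\ref{gam}), the square root becomes
$2c(1-z)/(1+c)$ and the whole expression becomes $1-z$. Thus,
Eq.~(\ref{main}) holds with equality.

Suppose that $\Gamma(f,a)\geq0$. Then Eq.~(\ref{exin}) gives the
prescribed values when $z=\Gamma(f,a)$ and
$(1-c^2)/(1+c^2)=(1-f)/(1-a)$, and it remains to approximate this $c$ by
rationals.

Suppose that $\Gamma(f,a)<0$. The function $\Gamma$ increases in $a$ and
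vanishes at $a=f(1-f)/(1+f)$, so $a$ lies below this value. Take $z=0$,
$c$ close to $f$ and $n$ large. For any index $k'$ between $k$ and $n$,
the output value of $F_{k'}$ is zero, while the input value $c(1-k'/n)$
can be made close to $a$.

Finally, for $z=0$ and $c\to\sqrt2-1$ we have
$F_k(\rho,\omega)\to3-2\sqrt2$ with vanishing output value. Both
constants are reached in this limit. $\blacksquare$

\section{Quantum--classical relations}

This section applies the above results to measurement statistics. For a
POVM $\{M_m\}$, put $p_m=\tr(M_m\rho)$ and $q_m=\tr(M_m\omega)$. The
classical partial fidelity ${\cal F}_k(p,q)$ is the sum of the numbers
$\sqrt{p_mq_m}$ with the $k$ largest omitted \cite{rast09}.

Theorem 4 of Ref.~\cite{rast09} asserts that
$F_k(\rho,\omega)\leq{\cal F}_k(p,q)$ whenever $\tr M_m\geq1$ for all
$m$. This is incorrect, even for $d$ outcomes of unit trace. Indeed,
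split each operator in Eq.~(\ref{povm}) into equal parts of unit trace.
For $c=1/3$, $n=4$ and $z=0$, with the summand ${\mathbb C}^{n'}$
omitted, we get $d=8$ and $F_2(\rho,\omega)=1/6$, but
${\cal F}_2(p,q)=0$. The argument in Ref.~\cite{rast09} applies Ky Fan's
principle to an operator that need not be Hermitian. The monotonicity
theorem of that paper does not depend on it. Valid relations are the
following.

{\bf Theorem 7.} {\it If $\tr M_m\leq1$ for all $m$, then
\begin{equation}
{\cal F}_k(p,q)\geq\Gamma\bigl(F_0(\rho,\omega),F_k(\rho,\omega)\bigr)\ ,
\end{equation}
and this bound is optimal in the sense of Theorem 6. If all $M_m$ have
rank one, then ${\cal F}_k(p,q)\geq F_k(\rho,\omega)$.}

{\bf Proof.} Under the first condition, the channel
$Z\mapsto\sum_m\tr(M_mZ)\kb mm$ is subunital, so Theorem 5 applies. The
POVM (\ref{povm}), split into parts of unit trace, reproduces the output
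fidelity spectra in the proof of Theorem 6. This gives optimality.

Under the second condition, write
$\sqrt\rho\sqrt\omega=\sum_m\sqrt\rho\,M_m\sqrt\omega$. Each term has
rank at most one and trace norm at most
$\|\sqrt\rho\sqrt{M_m}\|_2\|\sqrt{M_m}\sqrt\omega\|_2=\sqrt{p_mq_m}$.
Apply Lemma 3 with $\cN={\mathbb C}$, taking for $Y$ the sum of the $k$
terms with largest $p_mq_m$. $\blacksquare$

\section{Monotonicity under factorizable quantum operations}

We now show that no loss occurs when the environment is in a tracial
state, whether or not it is finite-dimensional. The proof works with the
singular value decomposition at the output and does not need the
variational formulas of Refs.~\cite{uhlmann00,alberti}.

{\bf Theorem 8.} {\it If $\cE$ is factorizable, then for all $k$ and all
$\rho,\omega$}
\begin{equation}
F_k(\cE(\rho),\cE(\omega))\geq F_k(\rho,\omega)\ . \label{mono}
\end{equation}

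{\bf Proof.} In the linear span of the entries of $U$, choose a basis
$v_1,\ldots,v_N$ with $\tau(v_a\dg v_b)=\delta_{ab}$, and write
$U=\sum_aK_a\otimes v_a$. By Eq.~(\ref{facdef}), the $K_a$ are Kraus
operators of $\cE$. Let $R$ be the block matrix with blocks
$R_{ab}=\sqrt\rho\,K_a\dg K_b\sqrt\omega$. By Eq.~(\ref{fact}), the
left-hand side of Eq.~(\ref{mono}) equals $\sum_{j>k}s_j(R)$.

In block form, the singular value decomposition reads
$R_{ab}=\sum_js_j(R)\kb{x_{ja}}{y_{jb}}$, where
$\sum_a\|x_{ja}\|^2=\sum_b\|y_{jb}\|^2=1$. The columns
\[
X_j=\sum\nolimits_a\ket{x_{ja}}\otimes v_a\dg\ ,\qquad
Y_j=\sum\nolimits_b\ket{y_{jb}}\otimes v_b\dg
\]
over $\cN$ satisfy $\|X_j\|_2=\|Y_j\|_2=1$. From $U\dg U=\one$ we get
\[
\sqrt\rho\sqrt\omega\otimes\one=\sum\nolimits_{a,b}R_{ab}\otimes
v_a\dg v_b=\sum\nolimits_js_j(R)\,X_jY_j\dg\ .
\]
The sum of the first $k$ terms has rank at most $k$. The rest has trace
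norm at most $\sum_{j>k}s_j(R)$. Lemma 3 completes the proof.
$\blacksquare$

Theorem 8 is not a limiting case of the unistochastic result. Rational
mixtures of unistochastic channels are unistochastic, as one sees from
direct sums of environments. So concavity and continuity extend that
result only to limits of unistochastic channels. Haagerup and Musat proved
that all factorizable channels in all dimensions are such limits if and
only if the Connes embedding problem has a positive answer (Theorems 3.6
and 3.7 in Ref.~\cite{hm15}). The answer is negative \cite{mip}.

\section{Violation of monotonicity in fixed dimension}

The examples of Theorem 6 use a freely chosen dimension. In this section
we fix $d=m+1\geq2$ and find all inequalities of the form
\begin{equation}
F_k(\cE(\rho),\cE(\omega))\geq C\,F_l(\rho,\omega) \label{ckl}
\end{equation}
that hold for every bistochastic channel. The main step is the next
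construction.

{\bf Lemma 9.} {\it Let $S$ be a lower triangular $m\times m$ matrix with
unit diagonal. There are positive operators $A,B$ with fidelity spectrum
$(1,\ldots,1,0)$ and a bistochastic channel $\cE$ such that the fidelity
spectrum of $\cE(A),\cE(B)$ is as close as desired to
$(s_1(S),\ldots,s_m(S),0)$.}

{\bf Proof.} We first produce the required effect by a map that is not a
channel. Take an orthonormal basis $\ket0,\ldots,\ket m$ and a number
$\theta\in(0,1)$. For $j=1,\ldots,m$, define
\[
\ket{x_j}=\ket j-\theta^j\ket0\ ,\qquad
\ket{\varphi_j}=-\sum_{i=0}^{j-1}\theta^{i-j}\ket i\ ,\qquad
\ket{w_j}=\sum_{i=j+1}^mS_{ij}\ket i\ ,
\]
and put $\varphi_0=w_0=0$. Let $X=\sum_{j\geq1}\kb{x_j}{x_j}$ and
$Y=\sum_{j\geq1}\kb jj$. Since $YXY=Y$, this pair has fidelity spectrum
$(1,\ldots,1,0)$.

For $j,l\geq1$, the product $\langle\varphi_j|x_l\rangle$ is zero if
$l<j$ and equals $\theta^{l-j}$ if $l\geq j$. So the operators
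$L_j=\kb jj+\kb{w_j}{\varphi_j}$, $j=0,\ldots,m$, satisfy
$L_j\ket{x_l}\to\delta_{jl}(\ket j+\ket{w_j})$ as $\theta\to0$. Hence
\[
X':=\sum\nolimits_jL_jXL_j\dg\longrightarrow0\oplus SS\dg\ .
\]
We fix $\theta$ so small that the fidelity spectrum of $X',Y$ is as close
as desired to the target.

Next we rescale the $L_j$ so that they nearly form a bistochastic
channel. Let $D={\rm diag}(1,\varepsilon,\ldots,\varepsilon^m)$, and put
$A=DXD$ and $B=D^{-1}YD^{-1}$. By Eq.~(\ref{inv}), this pair has the same
fidelity spectrum as $X,Y$. All estimates below refer to
$\varepsilon\to0$ at fixed $\theta$ and $S$. We use the submultiplicative
norm
\[
\|Z\|_D:=\max\{\|DZD^{-1}\|,\|D^{-1}ZD\|\}\ .
\]
Define
\[
K_j=DL_jD^{-1}=\kb jj+\kb{u_j}{f_j}\ ,\qquad
u_j=\varepsilon^{-j}Dw_j\ ,\qquad f_j=\varepsilon^jD^{-1}\varphi_j\ .
\]
The vector $u_j$ has components only at $i>j$, and $f_j$ only at $i<j$.
In both cases they are $O(\varepsilon^{|i-j|})$. Therefore, these vectors
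have length $O(\varepsilon)$, while $\|\kb{u_j}{u_j}\|_D$ and
$\|\kb{f_j}{f_j}\|_D$ are $O(\varepsilon^2)$. Both vectors are orthogonal
to $\ket j$, whence
\begin{align*}
\sum\nolimits_jK_j\dg K_j&=\one+E\ ,&
E&=\sum\nolimits_j\|u_j\|^2\,\kb{f_j}{f_j}\ ,\\
\sum\nolimits_jK_jK_j\dg&=\one+E'\ ,&
E'&=\sum\nolimits_j\|f_j\|^2\,\kb{u_j}{u_j}\ .
\end{align*}
Here $\tr E=\tr E'$, and both $\|E\|_D$ and $\|E'\|_D$ are
$O(\varepsilon^4)$.

We remove these errors by weak transitions between neighbouring levels.
Put $G=\one-\varepsilon^{-3}E$ and $G'=\one-\varepsilon^{-3}E'$. They
differ from $\one$ by $O(\varepsilon)$ in the norm $\|\cdot\|_D$. For
small $\varepsilon$ they are thus positive, and the binomial series gives
$\|\sqrt G\|_D\leq2$ and $\|\sqrt{G'}\|_D\leq2$. Their diagonal entries
$g_i$ and $g_i'$ are $1+O(\varepsilon)$ and have equal sums. With
$r_i=\sum_{j\leq i}(g_j-g_j')=O(\varepsilon)$, define a tridiagonal
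matrix by
\[
\pi_{i+1,i}=\max\{r_i,0\}\ ,\quad \pi_{i,i+1}=\max\{-r_i,0\}\ ,\quad
\pi_{ii}=g_i-\pi_{i+1,i}-\pi_{i-1,i}\ ,
\]
where entries with an index out of range are zero. For small
$\varepsilon$ it is nonnegative. Its column sums are $g_j$, and its row
sums are $g_i-r_i+r_{i-1}=g_i'$. Consequently, the operators
\[
C_{ij}=\Bigl(\frac{\pi_{ij}}{g_i'g_j}\Bigr)^{1/2}
\sqrt{G'}\,\kb ij\,\sqrt G
\]
satisfy $\sum C_{ij}\dg C_{ij}=G$ and $\sum C_{ij}C_{ij}\dg=G'$. They
vanish for $|i-j|>1$, so that $\|C_{ij}\|_D=O(\varepsilon^{-1})$. By the
choice of $G$ and $G'$, the map
\begin{equation}
\cE(Z)=\frac{1}{1+\varepsilon^3}\Bigl(\sum\nolimits_jK_jZK_j\dg
+\varepsilon^3\sum\nolimits_{i,j}C_{ij}ZC_{ij}\dg\Bigr) \label{chan}
\end{equation}
is a bistochastic channel.

By Eq.~(\ref{inv}), the outputs have the same fidelity spectrum as the
pair $D^{-1}\cE(A)D^{-1}$, $D\cE(B)D$. The $C_{ij}$ contribute
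$O(\varepsilon^3\varepsilon^{-2})$ to each of these two operators. Also,
$D^{-1}K_jD=L_j$ and $DK_jD^{-1}=\kb jj+O(\varepsilon^4)$. Since $Y$ is
diagonal, we obtain
\[
D^{-1}\cE(A)D^{-1}=X'+O(\varepsilon)\ ,\qquad
D\cE(B)D=Y+O(\varepsilon)\ .
\]
The claim follows by continuity. $\blacksquare$

{\bf Theorem 10.} {\it Let $0\leq k,l\leq d-1$. The largest $C$ for which
Eq.~(\ref{ckl}) holds for all states and all bistochastic channels in
dimension $d$ is
\begin{equation}
C=\begin{cases}(d-k)/(d-l)&\text{if }k=0\text{ or }l=d-1\ ,\\
0&\text{otherwise}\ .\end{cases}
\end{equation}
In particular, $F_k$ is monotone under all bistochastic channels if and
only if $k=0$ or $k=d-1$.}

{\bf Proof.} For $k=0$, combine the monotonicity of fidelity with the
elementary bound $F_0\geq dF_l/(d-l)$ of Ref.~\cite{rast09}.

For $l=d-1$, we may assume that $s=F_{d-1}(\rho,\omega)>0$. Then
$\rho\geq s^2\omega^{-1}$. Unital positive maps obey Choi's inequality
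$\cE(\omega^{-1})\geq\cE(\omega)^{-1}$ \cite{choi}, whence
$\cE(\rho)\geq s^2\cE(\omega)^{-1}$. Every member of the output fidelity
spectrum is thus at least $s$, which gives $C\geq d-k$. In both cases,
the choice $\rho=\omega=\one/d$ shows that the constant is optimal.

Now let $k\geq1$ and $l\leq d-2$. Take $S_{ij}=\mu^{i-j}$ for $i\geq j$.
The full matrix $(\mu^{i-j})$ has rank one and differs from $S$ by
$O(1/\mu)$. By Lemma 3, $\sum_{j>1}s_j(S)\to0$ as $\mu\to\infty$. Lemma 9
then provides $A$, $B$ and $\cE$ with $F_l(A,B)\geq1$, while
$F_k(\cE(A),\cE(B))\leq F_1(\cE(A),\cE(B))$ is arbitrarily small.
Normalizing $A$ and $B$ does not change the ratio of the two sides.
$\blacksquare$

Monotonicity therefore fails already for $F_1$ on a qutrit. The channels
(\ref{chan}) tend to complete dephasing as $\varepsilon\to0$, so the
failure occurs arbitrarily near a unistochastic channel. There is no
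conflict with Theorem 5, since after normalization the input partial
fidelities in these examples are small.

\section{Conclusion}

We have extended the analysis of partial fidelities from unistochastic to
all bistochastic operations. The output $k$-fidelity is bounded from
below by an explicit function of the input values $F_0$ and $F_k$, and
this bound is optimal. It limits the growth of $1-F_k$ to the factor
$(1+\sqrt2)/2$ and the decrease of $F_k$ to $3-2\sqrt2$. The extremal
examples come from unambiguous state discrimination. Factorizable
operations and rank-one measurements cause no decrease. Under general
bistochastic operations, only $F_0$ and $F_{d-1}$ are monotone.

Two questions are not answered here. One is the best constant in
Eq.~(\ref{const}) for fixed $d$ and $0<k<d-1$. The other is whether a
channel $\cE$ on $\cH$ must be factorizable if $\cE\otimes{\rm id}$
decreases no partial fidelity for any ancilla.

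\end{document}
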